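\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\def\NN{{\mathbb N}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\gr{{\rm gr}}
\def\loc{{\rm loc}}
\def\SL{{\rm SL}}
\def\ord{{\rm ord}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}

\let\epsilon\varepsilon
\let\phi=\varphi

\begin{document}

\title{Ramification of local rings along defectless extensions of valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we compute the extension of associated graded rings along a valuation for suitable birational models of any finite defectless extension, in all dimensions and characteristics. For valuations of rank one which admit embedded local uniformization, both models can be taken regular, and the two dimensional formula of Cutkosky and Vinh holds in all dimensions. This gives simultaneous local resolution in rank one, outside of the case of Abhyankar's counterexample. We also show that finite generation detects the defect of a separable extension in rank one. For valuations of rank two, we show that the formula for regular models and the criterion for defect both fail in dimension three.
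\end{abstract}

\maketitle

\section{Introduction}

Suppose that $R$ is a Noetherian local domain with quotient field $K$, that $K^*$ is a finite extension of $K$, and that $\nu^*$ is a valuation of $K^*$ whose restriction $\nu$ to $K$ dominates $R$. The rank of $\nu$ is then finite (Appendix 2 \cite{ZS}). Let $V_\nu\subset V_{\nu^*}$ be the valuation rings and $\Gamma_\nu\subset\Gamma_{\nu^*}$ the value groups. We write $\kappa(A)=A/m_A$ for the residue field of a local ring $A$, and set
$$
e=[\Gamma_{\nu^*}:\Gamma_\nu],\qquad f=[\kappa(V_{\nu^*}):\kappa(V_\nu)].
$$
The extension $\nu^*/\nu$ is {\it defectless} if the Henselizations satisfy $[K^{*h}:K^h]=ef$. This is automatic in residue characteristic zero.

For a subring $A$ of a valuation ring, let $A_\loc$ be the localization of $A$ at the center of the valuation. The associated graded ring of Teissier \cite{T} is
$$
\gr_\nu(A)=\bigoplus_\gamma\,\{a\in A\mid\nu(a)\ge\gamma\}/\{a\in A\mid\nu(a)>\gamma\},
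$$
and $[a]$ will denote the initial form of $a$.

A {\it model} of $K$ is a ring $R[F]_\loc$ with $F\subset V_\nu$ finite. A model of $K^*$ is a ring $R[F]_\loc$ with quotient field $K^*$, where $F\subset V_{\nu^*}$ is finite. We fix a model $S$ of $K^*$. A model $S_1$ of $K^*$ {\it lies over} a model $R_1$ of $K$ if it is a localization of the integral closure of $R_1$ in $K^*$.

An inclusion $R_1\rightarrow S_1$ of regular models is {\it monomial} if there are regular parameters $x_1,\ldots,x_n$ in $R_1$ and $y_1,\ldots,y_n$ in $S_1$, units $\delta_i\in S_1$ and a nonsingular matrix $A=(a_{ij})$ of natural numbers with $x_i=\delta_i\prod_jy_j^{a_{ij}}$. We ask when these equations account for the whole extension of graded rings, that is, when $Z_j\mapsto[y_j]$ induces an isomorphism
\begin{equation}\label{formula}
\gr_{\nu^*}(S_1)\cong
\frac{\left(\gr_\nu(R_1)\otimes_{\kappa(R_1)}\kappa(S_1)\right)[Z_1,\ldots,Z_n]}
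{\left([x_i]-[\delta_i]Z_1^{a_{i1}}\cdots Z_n^{a_{in}}\mid 1\le i\le n\right)}.
\end{equation}

For algebraic function fields of characteristic zero, monomial extensions exist by \cite{C1}, and can be taken to be stable by Theorem 6.1 \cite{CP}. Cutkosky and Vinh \cite{CV}, extending work of Ghezzi, H\`a and Kashcheyeva \cite{GHK}, proved (\ref{formula}) for stable extensions of dimension two. They asked whether it holds for stable extensions in all dimensions. The two dimensional result holds for separable defectless extensions in any characteristic (\cite{GK}, \cite{C4}). In dimension two, Theorem 0.1 \cite{C6} shows that a separable extension is defectless exactly when there are regular models with $\gr_{\nu^*}(S_1)$ a finitely generated $\gr_\nu(R_1)$-algebra.

In higher dimension, the strongest result that we know is Cutkosky's Theorem 1.5 \cite{C7}, which extends \cite{C5}. It gives, for function fields of characteristic zero, a regular $R_1$ and a normal $S_1$ lying over it such that $\gr_{\nu^*}(S_1)$ is free of rank $ef$ over $\gr_\nu(R_1)$. It is asked in the introduction of \cite{C5} whether this freeness holds for all defectless extensions, granted resolution of singularities. Question 1.4 \cite{C7} asks for normal models, one lying over the other, with a finite extension of graded rings.

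Some of our statements require embedded local uniformization of $\nu$:
\begin{enumerate}
\item[(LU)] For each finite set $E\subset V_\nu\setminus\{0\}$ there are a regular model of $K$ and a regular system of parameters in it such that each element of $E$ is a unit times a monomial.
\end{enumerate}
This condition concerns $K$ only. It holds if $R$ is excellent and either contains $\QQ$ (\cite{H}, \cite{Te}) or has dimension at most three (\cite{CoP}, \cite{CJS}), so our results are unconditional in these cases.

\begin{Theorem}\label{ThmRank1}
Suppose that $\nu$ has rank one and satisfies {\rm (LU)}, and that $\nu^*/\nu$ is defectless. Then there is a monomial extension $R_1\rightarrow S_1$ of regular models with $S\subset S_1$, $|{\rm Det}(A)|=e$ and $[\kappa(S_1):\kappa(R_1)]=f$, for which {\rm (\ref{formula})} holds.

Except possibly when $\nu$ has rational rank two and $\dim R_1=2$, the matrix $A$ is diagonal. Then $x_i=\delta_iy_i^{e_i}$, the ring $S_1$ lies over $R_1$, and
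$$
\gr_{\nu^*}(S_1)\cong\left(\gr_\nu(R_1)\otimes_{\kappa(R_1)}\kappa(S_1)\right)[Z_1,\ldots,Z_n]/\left(Z_i^{e_i}-[\delta_i]^{-1}[x_i]\mid 1\le i\le n\right).
$$
\end{Theorem}

A regular $S_1$ lying over a regular $R_1$ is a simultaneous local resolution. Abhyankar showed that it need not exist for a valuation of rational rank two on a surface (Theorem 12 \cite{Ab}), so the exception is necessary. For function fields of characteristic zero, simultaneous local resolution in rational rank one follows from \cite{C1} and \cite{CP}, and the weak form in which $R_1$ is only normal is proven in \cite{C2}. By Theorem \ref{ThmRank1}, in rank one the obstruction is confined to dimension two.

Our next theorem needs no assumption on the rank and no resolution of singularities. Suppose that $E\subset V_\nu\setminus\{0\}$ is finite. We call a model $R_1$ of $K$ {\it $E$-monomial}, with respect to $x_1,\ldots,x_r\in m_{R_1}$, if $\nu(x_1),\ldots,\nu(x_r)$ are rationally independent and each element of $E$ is a unit of $R_1$ times a monomial in the $x_i$. Such models always exist (Lemma \ref{LemPerron}), and every model containing an $E$-monomial model is $E$-monomial. Let $\epsilon_1,\ldots,\epsilon_r$ be the standard basis of $\ZZ^r$.

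\begin{Theorem}\label{ThmToric}
Suppose that $\nu^*/\nu$ is defectless. Then there is a finite set $E\subset V_\nu\setminus\{0\}$ with the following property. For every model $R_1$ which is $E$-monomial with respect to $x_1,\ldots,x_r$, there are a model $S_1$ of $K^*$ containing $R_1$ and $S$, a group $\ZZ^r\subset\Lambda\subset\QQ^r$ and a homomorphism $\lambda\mapsto y^\lambda$ from $\Lambda$ to $(K^*)^\times$ such that, with $Q=\Lambda\cap\QQ_{\ge0}^r$:
\begin{enumerate}
\item[1)] $y^\lambda\in S_1$ for $\lambda\in Q$, and $x_i=\delta_iy^{\epsilon_i}$ with $\delta_i$ a unit of $S_1$. The map $\lambda\mapsto\nu^*(y^\lambda)$ induces $\Lambda/\ZZ^r\cong\Gamma_{\nu^*}/\Gamma_\nu$.
\item[2)] $S_1$ is flat over $R_1$, the ideal $m_{S_1}$ is generated by $m_{R_1}$ and the $y^\lambda$ with $0\ne\lambda\in Q$, and $\kappa(S_1)\otimes_{\kappa(R_1)}\kappa(V_\nu)\cong\kappa(V_{\nu^*})$.
\item[3)] $\gr_{\nu^*}(S_1)$ is free of rank $ef$ over $\gr_\nu(R_1)$. It is the following quotient of the semigroup algebra of $Q$:
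$$
\gr_{\nu^*}(S_1)\cong\left(\gr_\nu(R_1)\otimes_{\kappa(R_1)}\kappa(S_1)\right)[Z^\lambda\mid\lambda\in Q]/\left([x_i]-[\delta_i]Z^{\epsilon_i}\mid 1\le i\le r\right).
$$
\item[4)] If $R_1$ is regular and $x_1,\ldots,x_r$ are part of a regular system of parameters, then $S_1$ is normal and lies over $R_1$.
\end{enumerate}
\end{Theorem}

When $r=1$ we have $Q=\frac1e\NN$, and 3) is the formula of \cite{CV}.

\begin{Corollary}\label{CorLU}
Suppose that $\nu$ satisfies {\rm (LU)} and that $\nu^*/\nu$ is defectless.
\begin{enumerate}
\item[1)] There are a regular model $R_1$ and a normal model $S_1\supset S$ lying over it such that $\gr_{\nu^*}(S_1)$ is free of rank $ef$ over $\gr_\nu(R_1)$.
\item[2)] There is a monomial extension $R_1\rightarrow S_2$ of regular models with $S\subset S_2$, $|{\rm Det}(A)|=e$ and $[\kappa(S_2):\kappa(R_1)]=f$.
\end{enumerate}
\end{Corollary}

Part 1) answers the question of \cite{C5}. It also answers Question 1.4 \cite{C7} for excellent rings of dimension three in any characteristic, and for all excellent rings containing $\QQ$. Part 2) is weak local monomialization, which can fail when there is defect \cite{C3}. A related result on reduction of multiplicity in defectless extensions is in \cite{CM}.

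In rank one, the criterion of \cite{C6} extends to all dimensions.

\begin{Theorem}\label{ThmDefect}
Suppose that $\nu$ has rank one and that $K^*/K$ is separable. Then $\nu^*/\nu$ is defectless if and only if there are models $R_1\subset S_1$ of $K$ and $K^*$ such that $\gr_{\nu^*}(S_1)$ is a finitely generated $\gr_\nu(R_1)$-algebra. If {\rm (LU)} holds, both models may be required to be regular.
\end{Theorem}

The assumption on the rank cannot be removed from Theorem \ref{ThmRank1} or from Theorem \ref{ThmDefect}.

\begin{Theorem}\label{ThmExamples}
There are separable extensions $K\rightarrow K^*$ of three dimensional algebraic function fields, with a valuation $\nu^*$ of rank two and regular models $R\subset S$, of each of the following kinds.
\begin{enumerate}
\item[1)] The characteristic is zero, and there are no regular models $R_1\subset S_1$ with $S\subset S_1$ for which $\gr_{\nu^*}(S_1)$ is a finitely generated $\gr_\nu(R_1)$-algebra.
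\item[2)] $\nu^*/\nu$ has defect, and $\gr_{\nu^*}(S)=\gr_\nu(R)$.
\end{enumerate}
\end{Theorem}

Thus the question of \cite{CV}, as posed for arbitrary valuations, has a negative answer: in 1), no stable extension above $R\rightarrow S$ satisfies (\ref{formula}). The answer is positive for all quasi-finite stable extensions in rank one (Proposition \ref{PropDiag}).

Two points are left open. Without (LU) we do not prove that $S_1$ can be taken normal, so Question 1.4 \cite{C7} is not settled here in positive residue characteristic and dimension at least four. Also, our extensions $R\rightarrow R_1$ and $S\rightarrow S_1$ are birational, but we do not claim that they are products of monoidal transforms.

Theorem \ref{ThmToric} and Corollary \ref{CorLU} are proven in Section \ref{SecToric}. As in \cite{C5} and \cite{C7}, we look for a basis whose values represent $\Gamma_{\nu^*}/\Gamma_\nu$. Those papers obtain it from monomialization of the mapping. We choose the basis first and monomialize its multiplication table, which takes place in $K$. Theorems \ref{ThmRank1} and \ref{ThmDefect} are proven in Section \ref{SecRank1}, using a result on lattices from Section \ref{SecLattice}. The examples are in Section \ref{SecExamples}.

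\section{Monomial models and Henselization}

The first lemma is the classical argument with Perron transforms \cite{Z}.

\begin{Lemma}\label{LemPerron}
For every finite set $E\subset V_\nu\setminus\{0\}$ there is an $E$-monomial model. If {\rm (LU)} holds, it can be taken regular, with $x_1,\ldots,x_r$ part of a regular system of parameters.
\end{Lemma}

\begin{proof}
Start with a model $A$ and nonzero $x_1,\ldots,x_s\in m_A$ such that the elements of $E$ are units times monomials in the $x_i$. We can take $A=R[E]_\loc$ with the nonunits in $E$, or the ring and parameters given by (LU).

If $i\ne j$ and $\nu(x_i)\le\nu(x_j)$, we may replace $A$ with $A[x_j/x_i]_\loc$ and $x_j$ with $x_j/x_i$, discarding this element if it is a unit. The elements of $E$ remain units times monomials. In the regular case this step is a monoidal transform, and the new list is again part of a regular system of parameters.

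Suppose that $\sum\alpha_l\nu(x_l)=0$ with $0\ne\alpha\in\ZZ^s$, so that $\alpha$ has entries of both signs. Perform the step at the indices of a largest and a smallest entry. If nothing is discarded, one of these two entries is replaced with their sum, which lies strictly between them. So the pair consisting of $\max\alpha-\min\alpha$ and the number of entries equal to $\max\alpha$ or $\min\alpha$ drops lexicographically. Hence an element is eventually discarded, and we conclude by induction on $s$.
\end{proof}

The same steps, applied to the coordinates of a positive element, prove the following familiar fact.
\begin{equation}\label{perron}
\begin{array}{l}
\mbox{In a finitely generated ordered abelian group, any finite set of positive}\\
\mbox{elements lies in the $\NN$-span of a basis of positive elements.}
\end{array}
\end{equation}

Let $V^h$ be the Henselization of $V=V_\nu$. Call $\theta\in V^h$ a {\it Hensel element} if it is a root of a monic $\phi\in V[X]$ with $\phi'(\theta)$ a unit. Since $V$ is normal, we can take $\phi$ to be the minimal polynomial of $\theta$ over $K$. By the local structure of \'etale algebras, $V^h$ is the directed union of the rings $V[\theta]_\loc$, and $V[\theta]_\loc$ is the valuation ring $V^h\cap K(\theta)$.

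For normal excellent rings, the next lemma is essentially a case of Proposition 1.7 \cite{C7}, which is proven with traces. We need it for rings which are not normal.

\begin{Lemma}\label{LemHensel}
Suppose that $\nu$ is a valuation of finite rank of a field $K$ and that $\theta\in V^h$ is a Hensel element. Then there is a finite set $E\subset V$ such that for every local ring $A\supset E$ with quotient field $K$ which is dominated by $\nu$, the ring $A[\theta]_\loc$ is a local \'etale extension of $A$, and $\gr_\nu(A[\theta]_\loc)=\gr_\nu(A)$.
\end{Lemma}

\begin{proof}
Let $\phi$ be the minimal polynomial of $\theta$, and let $0=\Delta_0\subset\cdots\subset\Delta_l=\Gamma_\nu$ be the convex subgroups. Let $\mathfrak p_i=\{c\in V^h\mid\nu(c)\notin\Delta_i\}$ be the corresponding primes, and $P_i=\mathfrak p_i\cap V$. Choose a monic $F_i\in V[X]$ lifting the minimal polynomial of $\theta\bmod\mathfrak p_i$ over the quotient field of $V/P_i$. Its degree $d_i$ satisfies $d_0=1$ and $d_l=\deg\phi$.

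For $i<l$, choose a monic $G_i\in V[X]$ with $\phi\equiv F_iG_i\bmod P_i$. As $\phi'(\theta)\equiv F_i'(\theta)G_i(\theta)\bmod\mathfrak p_i$, the element $G_i(\theta)$ is a unit. Thus $F_i$ and $G_i$ are coprime over the quotient field of $V/P_i$, and their resultant $\rho_i$ is not in $P_i$. Since $P_i=\rho_i^2P_i$, we have
$$
\phi-F_iG_i=\rho_i^2H_i\quad\mbox{with }H_i\in P_i[X].
$$
Let $E$ consist of the coefficients of $\phi$ and of all $F_i,G_i,H_i$. If $A\supset E$, then $A[\theta]=A[X]/(\phi)$, which gives the \'etale assertion.

Fix $i<l$, drop it from the notation for $F_i,G_i,\rho_i$, and let $J\subset A\cap P_i$ be the ideal generated by the coefficients of $H_i$. For $N\ge1$ we construct monic $F^{(N)},G^{(N)}\in A[X]$, congruent to $F,G$ modulo $\rho J$, with
$$
\phi-F^{(N)}G^{(N)}=\rho^2C_N,\qquad C_N\in J^N[X].
$$
Take $F^{(1)}=F$ and $G^{(1)}=G$. By Cramer's rule there are $a,b\in J^N[X]$ with $\deg a<\deg F$, $\deg b<\deg G$ and $aG+bF=\rho C_N$. Set $F^{(N+1)}=F^{(N)}+\rho a$ and $G^{(N+1)}=G^{(N)}+\rho b$. The new error is
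$$
-\rho a(G^{(N)}-G)-\rho b(F^{(N)}-F)-\rho^2ab\in\rho^2J^{N+1}[X],
$$
as required. Each $G^{(N)}(\theta)$ is a unit, so $F^{(N)}(\theta)\in J^NV^h$. The ideal $J$ is finitely generated and $\Delta_{i+1}/\Delta_i$ is archimedean. Hence $\nu(F^{(N)}(\theta))$ exceeds any given element of $\Delta_{i+1}$ for large $N$.

Now let $0\ne g\in A[X]$ have degree less than $d_{i+1}$, and let $c$ be a coefficient of $g$ of least value. By the definition of $d_{i+1}$ we have $g(\theta)/c\notin\mathfrak p_{i+1}$, so $\nu(g(\theta))-\nu(c)\in\Delta_{i+1}$. Write $g=qF^{(N)}+g_1$ in $A[X]$, with $\deg g_1<d_i$. Then $q\in cV[X]$, so $g(\theta)$ and $g_1(\theta)$ have the same initial form for large $N$.

By descending induction on $i$, every nonzero element of $A[\theta]$ has the initial form of an element of $A$. The same then holds for $A[\theta]_\loc$, since elements of $A$ of value zero are units.
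\end{proof}

\section{Construction of a model of $K^*$ from a model of $K$}\label{SecToric}

In this section we suppose that $\nu^*/\nu$ is defectless. We regard $K^h$ as a subfield of $K^{*h}$, and write $\nu$ for the valuation on all subfields of $K^{*h}$.

Choose $z_1=1,z_2,\ldots,z_e\in K^*$ whose values represent $\Gamma_{\nu^*}/\Gamma_\nu$. Choose $\omega_1=1,\omega_2,\ldots,\omega_f\in V_{\nu^*}$ whose residues are a basis of $\kappa(V_{\nu^*})$ over $\kappa(V_\nu)$. Let $\mathcal W=\{z_a\omega_b\}$. Since $K^h/K$ is immediate,
\begin{equation}\label{min}
\nu\Big(\sum_{w\in\mathcal W}c_ww\Big)=\min_w\nu(c_ww)\quad\mbox{for all }c_w\in K^h.
\end{equation}
As there is no defect, $\mathcal W$ is a basis of $K^{*h}$ over $K^h$. Fix a Hensel element $\theta\in V^h$ such that $L=K(\theta)$ contains the coordinates of a $K$-basis of $K^*$. Then every element of $K^*$ has its coordinates in $L$.

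\begin{proof}[Proof of Theorem \ref{ThmToric}]
{\it The set $E$.} Let $F_0\subset V_{\nu^*}\setminus\{0\}$ be a finite set with $S\subset R[F_0]_\loc$, which contains the nonzero elements of the set given by Lemma \ref{LemHensel} for $\theta$ over $K^*$. Let
$$
F=F_0\cup\{ww'\mid w,w'\in\mathcal W\}\cup\{z_1^{-1},\ldots,z_e^{-1}\}.
$$
Write each $s\in F$ as $s=\sum c_{s,w}w$. Each nonzero $c_{s,w}\in L$ can be written as $c'g(\theta)/h(\theta)$, with $c'\in K$, $g,h\in V_\nu[X]$ and $\nu(g(\theta))=\nu(h(\theta))=0$. Let $E$ consist of the nonzero elements among the following:
\begin{enumerate}
\item[a)] the set given by Lemma \ref{LemHensel} for $\theta$ over $K$;
\item[b)] for each nonzero $c_{s,w}$, the coefficients of $g$ and $h$, and one of $c',1/c'$ which is in $V_\nu$;
\item[c)] for each nonzero $c_{s,w}$, an element of $K$ of value $e(\nu(c_{s,w}w)-\nu(s))$, which is nonnegative by (\ref{min});
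\item[d)] for each $s\in F_0$, an element of $K$ of value $e\nu(s)$.
\end{enumerate}

{\it The group $\Lambda$.} Suppose that $R_1$ is $E$-monomial with respect to $x_1,\ldots,x_r$, and let $T=R_1[\theta]_\loc$. By a), $T$ is a local \'etale extension of $R_1$ with the same graded ring. By b), each nonzero $c_{s,w}$ is a unit of $T$ times a Laurent monomial $x^m$.

Identify $\sum\ZZ\nu(x_i)$ with $\ZZ^r$, and let $\Lambda=\bigcup_a(\nu(z_a)+\ZZ^r)\subset\Gamma_{\nu^*}$. By (\ref{min}), $\nu(s)\in\Lambda$ for all $s\in F$. Applying this to $z_az_{a'}$ and $z_a^{-1}$ shows that $\Lambda$ is a group. We have $\Lambda/\ZZ^r\cong\Gamma_{\nu^*}/\Gamma_\nu$, so we may regard $\Lambda$ as a subgroup of $\frac1e\ZZ^r$. By c) and d),
\begin{equation}\label{inQ}
\nu(c_{s,w}w)-\nu(s)\in Q\ \mbox{ if }c_{s,w}\ne0,\qquad \nu(s)\in Q\ \mbox{ if }s\in F_0.
\end{equation}

{\it A finite free algebra over $T$.} For $\lambda\in\Lambda$, let $B_\lambda$ be the $T$-module generated by the $x^mw$, with $m\in\ZZ^r$ and $w\in\mathcal W$, such that $\nu(x^mw)\in\lambda+Q$. By (\ref{inQ}), $s\in B_{\nu(s)}$ for all $s\in F$. Applying this to the products $ww'$ gives
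$$
B_\lambda B_\mu\subset B_{\lambda+\mu}.
$$
So $B=B_0$ is a ring. It contains $F_0$, and its elements have nonnegative value. For each $a$, let $b_a=x^{m_a}z_a$, where $m_a\in\ZZ^r$ is chosen so that $\lambda_a=\nu(b_a)\in[0,1)^r$. Then $Q$ is the disjoint union of the sets $\lambda_a+\NN^r$, so $B$ is a free $T$-module with basis $\{b_a\omega_b\}$.

Let $G\subset(K^*)^\times$ be the group generated by the $x_i$ and the $z_a$. We have $g\in B_{\nu(g)}$ for all $g\in G$, since this holds for the generators and their inverses. In particular, elements of $G$ of value zero are units of $B$. As $\Lambda$ is free, the surjection $\nu:G\rightarrow\Lambda$ has a section $\lambda\mapsto y^\lambda$. Then $y^\lambda\in B$ for $\lambda\in Q$, and the elements $\delta_i=x_i/y^{\epsilon_i}$ and $b_a/y^{\lambda_a}$ are units of $B$.

Let $I\subset B$ be the ideal generated by $m_T$ and the $y^\lambda$ with $0\ne\lambda\in Q$. Such a $y^\lambda$ has its $e$-th power in $m_TB$, so $I$ lies in every maximal ideal of $B$. The ring $B/I$ is spanned over $\kappa(T)=\kappa(R_1)$ by the $\omega_b$. It maps to $\kappa(V_{\nu^*})$, where the $\omega_b$ are linearly independent. Thus $B/I$ is a field with basis $\{\omega_b\}$ over $\kappa(R_1)$. So $B$ is local with maximal ideal $I$, and is dominated by $\nu$.

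{\it Descent to $K^*$.} Define
$$
S_1=R_1[F_0,\{b_a\omega_b\}]_\loc.
$$
This is a model of $K^*$ containing $R_1$ and $S$, and $S_1[\theta]_\loc=B$. By the choice of $F_0$, the ring $B$ is a local \'etale extension of $S_1$ with the same graded ring. In particular it is faithfully flat over $S_1$, so $S_1=B\cap K^*$. This proves 1).

Since $B$ is flat over $R_1$, so is $S_1$. Since $m_T=m_{R_1}T$, the elements listed in 2) generate $m_B$, and hence they generate $m_{S_1}$. Finally $\kappa(S_1)=\kappa(B)$. This proves 2).

By (\ref{min}), $\gr_{\nu^*}(S_1)=\gr_\nu(B)$ is free over $\gr_\nu(T)=\gr_\nu(R_1)$ with basis $\{[b_a][\omega_b]\}$. So it is free over $D=\gr_\nu(R_1)\otimes_{\kappa(R_1)}\kappa(S_1)$ with basis $\{[y^{\lambda_a}]\}$. The quotient ring in 3) is spanned over $D$ by the $Z^{\lambda_a}$. Thus $Z^\lambda\mapsto[y^\lambda]$ is an isomorphism, which proves 3).

{\it Normality.} Suppose that $R_1$ is regular, with regular parameters $x_1,\ldots,x_n$. Let
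\begin{equation}\label{lattices}
M=\ZZ^n\subset M^*=\Lambda\times\ZZ^{n-r},\qquad P=Q\times\NN^{n-r},
\end{equation}
and extend $y$ to $M^*$ by setting $y^{\epsilon_i}=x_i$ for $i>r$. By 2), $\dim S_1=n$ and $m_{S_1}$ is generated by the $y^\mu$ with $0\ne\mu\in P$. So $S_1$ has a toric singularity in the sense of Kato \cite{K}. We recall why this implies normality.

Let $J_d\subset S_1$ be the ideal generated by the $y^\mu$ with $\mu\in P$ and $e(\mu_1+\cdots+\mu_n)\ge d$. There is a graded surjection $\kappa(S_1)[P]\rightarrow\bigoplus J_d/J_{d+1}$. As $P$ is finitely generated, there is $c$ with $J_{cd}\subset m_{S_1}^d\subset J_d$ for all $d$. So the length of $S_1/J_d$ grows like $d^n$. Since $\kappa(S_1)[P]$ is a domain of dimension $n$, the surjection is an isomorphism. Now $\kappa(S_1)[P]$ is normal and Noetherian. A filtered ring whose principal ideals are closed, and whose graded ring is a completely integrally closed domain, is itself such a domain (Chapter V, \S1.4 \cite{B}). Thus $S_1$ is normal. It is quasi-finite over $R_1$, so it lies over $R_1$ by Zariski's Main Theorem.
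\end{proof}

For the rest of this section, let $R'\rightarrow S'$ be an extension as in 4) of Theorem \ref{ThmToric}, with the notation (\ref{lattices}). Call $\mu\in M^*$ positive if $\nu(y^\mu)>0$. For $\mu\in M$, the quotient $x^\mu/y^\mu$ is a unit of $S'$.

\begin{Lemma}\label{LemChart}
Suppose that $\mu_1,\ldots,\mu_n$ is a basis of $M^*$ of positive elements whose $\NN$-span contains $\epsilon_1,\ldots,\epsilon_n$. Then $S'[y^{\mu_1},\ldots,y^{\mu_n}]_\loc$ is regular, with regular parameters $y^{\mu_j}$ and residue field $\kappa(S')$. The same holds with $M$, $R'$, $x$ in place of $M^*$, $S'$, $y$.
\end{Lemma}

\begin{proof}
The $\NN$-span of the $\mu_j$ contains $P$. So the ideal generated by the $y^{\mu_j}$ in $S'[y^{\mu_1},\ldots,y^{\mu_n}]$ contains $m_{S'}$. It lies in the center of $\nu$, so it is equal to this center and has residue field $\kappa(S')$. The localization has dimension $n$, by the dimension formula over the regular ring $R'$. The proof for $R'$ is the same.
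\end{proof}

\begin{proof}[Proof of Corollary \ref{CorLU}]
Lemma \ref{LemPerron} and Theorem \ref{ThmToric} give $R'\rightarrow S'$, proving 1). By (\ref{perron}), $\Lambda$ has a basis of positive elements whose $\NN$-span contains $\epsilon_1,\ldots,\epsilon_r$. Complete it with $\epsilon_{r+1},\ldots,\epsilon_n$, and let $S_2$ be the ring of Lemma \ref{LemChart}. Then $R'\rightarrow S_2$ is monomial, $|{\rm Det}(A)|=[M^*:M]=e$, and the residue degree is $f$.
\end{proof}

\section{Positive bases with prescribed congruences}\label{SecLattice}

Suppose that $M$ is a free abelian group of rank $n$ and $v:M\rightarrow\RR$ is a homomorphism. A basis $\xi=(\xi_1,\ldots,\xi_n)^t$ is {\it positive} if all $v(\xi_i)>0$. A {\it move} replaces a positive basis $\xi$ with a positive basis $\eta$ such that $\xi=G\eta$, where $G\in\SL_n(\ZZ)$ has nonnegative entries. Fix $e\ge1$. The {\it class} of the move is the image of $G$ in $\SL_n(\ZZ/e)$. Moves can be composed, and their classes multiply.

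When $n=2$, the possible moves are dictated by a continued fraction. A third vector removes all constraints on the class.

\begin{Proposition}\label{PropLattice}
Suppose that $n\ge3$ and that $v(M)$ has rational rank at least two. Then from every positive basis there is a move of every class in $\SL_n(\ZZ/e)$.
\end{Proposition}

\begin{proof}
Write $v_i=v(\xi_i)$. We first prove the following claim.

\smallskip
{\it Suppose that $v_1/v_2$ is irrational and $P_0\in\SL_2(\ZZ/e)$. Then there is a move of class ${\rm diag}(P_0,I_{n-2})$ after which the first three values have pairwise irrational ratios.}
\smallskip

The finite group $\SL_2(\ZZ/e)$ is generated as a monoid by $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$, so each class has a nonnegative representative in $\SL_2(\ZZ)$. Multiplying on the left by $\left(\begin{smallmatrix}1&e\\0&1\end{smallmatrix}\right)$, we fix for each class a representative $P=(p_{ij})$ with $p_{1j}\ge p_{2j}\ge0$. Then $p_{1j}\ge1$. Choose $c>0$ such that, for each of these finitely many $P$, the open cone $P\RR_{>0}^2$ contains a translate $\Sigma_P\subset(0,c]^2$ of the square $[0,e]^2$.

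The Euclidean algorithm on $v_1,v_2$ consists of moves which involve only $\xi_1,\xi_2$, and it makes both values arbitrarily small. Making such moves first, and changing $P_0$ to compensate for their class, we may assume that
$$
v_1<v_2\quad\mbox{and}\quad 6e^2cv_2<v_3.
$$
Let $P$ be the representative of $P_0$.

Let $a/q$ be a convergent of $v_1/v_2$ with $q$ large. The numbers $b_1a/q-b_2$, for integers $b_1,b_2$ with $1\le b_1\le q$, fill $\frac1q\ZZ$. They differ from $b_1v_1/v_2-b_2$ by less than $1/q$. So the latter numbers meet every open interval of length $3/q$. Hence we can choose $b_1,b_2$ so that
$$
\eta_3=\xi_3-e(b_1\xi_1-b_2\xi_2)
$$
has value $\tau$ with $0<\tau<3ev_2/q$. For large $q$ we have $\tau<v_3$, so
$$
-\frac{v_3}{ev_2}<b_2<b_1\frac{v_1}{v_2},
$$
and in particular $|b_2|\le q$. Further, $b_1\rightarrow\infty$ as $q\rightarrow\infty$, since a bound on $b_1$ leaves only finitely many possible values of $\tau$.

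Choose integers $N_1,N_2$ such that $v_i'=v_i-eN_i\tau$ satisfy $(v_1',v_2')\in\tau\Sigma_P$. Then $0<v_i'\le c\tau$, so $N_1,N_2>0$ for large $q$. Let $\eta_i=\xi_i$ for $i>3$, and define $\eta_1,\eta_2$ by
$$
\xi_i=p_{i1}\eta_1+p_{i2}\eta_2+eN_i\eta_3\qquad(i=1,2).
$$
The basis $\eta$ is positive, because $(v_1',v_2')\in P\RR^2_{>0}$. We have $\xi_3=g_1\eta_1+g_2\eta_2+g_3\eta_3$, where
$$
g_j=e(b_1p_{1j}-b_2p_{2j})\ge eb_1\Big(1-\frac{v_1}{v_2}\Big)>0\qquad(j=1,2)
$$
and $g_3=1+e^2(b_1N_1-b_2N_2)$. Taking values,
$$
g_3\tau=v_3-e(b_1v_1'-b_2v_2')\ge v_3-2eqc\tau>v_3-6e^2cv_2>0.
$$
So $\xi=G\eta$ with $G$ nonnegative, of determinant one and of the required class.

If $v_1,v_2,v_3$ are rationally independent, then so are $v(\eta_1),v(\eta_2),v(\eta_3)$. Otherwise their space of rational relations is spanned by a vector $(r_1,r_2,1)$. The corresponding relation among the $v(\eta_j)$ has first two coefficients $r_1p_{1j}+r_2p_{2j}+g_j$. These are positive for large $q$, so the third coefficient is negative. Thus no relation involves only two of the values, and the claim is proven.

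Now suppose that $i\ne j$. By the assumption on $v(M)$, there is a third index $l$ such that two of $v_i,v_j,v_l$ have irrational ratio. By the claim, with the indices permuted, a move of trivial class makes all three ratios irrational. A second application gives a move whose class is the elementary matrix $I+E_{ij}$. This can be done from every positive basis, and these matrices generate $\SL_n(\ZZ/e)$ as a monoid.
\end{proof}

\section{Regular models and the defect in rank one}\label{SecRank1}

In this section we suppose that $\nu$ has rank one, and regard $\Gamma_{\nu^*}$ as a subgroup of $\RR$.

\begin{Proposition}\label{PropDiag}
Suppose that $R_1\rightarrow S_1$ is a monomial extension with $x_i=\delta_iy_i^{e_i}$ for $1\le i\le n$. Suppose that the monomials $y^a$ with $0\le a_i<e_i$ have distinct values modulo $\Gamma_\nu$, and that $\kappa(S_1)$ is finite over $\kappa(R_1)$ and linearly disjoint from $\kappa(V_\nu)$ over $\kappa(R_1)$. Then {\rm (\ref{formula})} holds.
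\end{Proposition}

\begin{proof}
Lift a basis of $\kappa(S_1)$ over $\kappa(R_1)$ to elements $\omega_b\in S_1$, and let $N$ be the $R_1$-module generated by the $y^a\omega_b$ with $0\le a_i<e_i$. Since $m_{R_1}S_1=(y_1^{e_1},\ldots,y_n^{e_n})$, we have $S_1=N+m_{R_1}S_1$. Hence $S_1=N+m_{R_1}^dS_1$ for all $d$. As the rank is one, every nonzero element of $S_1$ has the initial form of an element of $N$.

By our assumptions, the value of $\sum c_{ab}y^a\omega_b$ with $c_{ab}\in R_1$ is the least value of its terms. So the $[y^a][\omega_b]$ are a basis of $\gr_{\nu^*}(S_1)$ over $\gr_\nu(R_1)$, which gives (\ref{formula}).
\end{proof}

The matrix of a quasi-finite monomial extension is diagonal after reordering the parameters. The other assumptions of the proposition follow from the definition of a stable extension in \cite{CV}. So (\ref{formula}) holds for every quasi-finite stable extension in rank one, in any dimension. This includes the main theorem of \cite{CV}.

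\begin{proof}[Proof of Theorem \ref{ThmRank1}]
By Lemma \ref{LemPerron} there is an extension $R'\rightarrow S'$ as in 4) of Theorem \ref{ThmToric}. We use the notation (\ref{lattices}), and set $v(\mu)=\nu^*(y^\mu)$.

First suppose that $r=n=2$. Take for $R_1\rightarrow S_1$ the extension $R'\rightarrow S_2$ of the proof of Corollary \ref{CorLU}. In each of the two rings, distinct monomials in the regular parameters have distinct values. So each graded ring is the polynomial ring over the residue field in the initial forms of the parameters, and (\ref{formula}) follows, as in Proposition 1.2 \cite{CV}. Here $\nu$ has rational rank two and $\dim R_1=2$.

In all other cases we claim that there are a positive basis $\eta$ of $M$, whose $\NN$-span contains $\epsilon_1,\ldots,\epsilon_n$, and positive integers $e_j$ such that the $\eta_j/e_j$ are a basis of $M^*$. If $r\le1$, the standard basis has this property.

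Suppose then that $r\ge2$ and $n\ge3$. By the theory of elementary divisors there are a basis $\eta^0$ of $M$ and positive integers $e_j$ with product $e$ such that the $\eta_j^0/e_j$ are a basis of $M^*$. After changing a sign, $\epsilon=H\eta^0$ with $H\in\SL_n(\ZZ)$. Proposition \ref{PropLattice} gives a move $\epsilon=G\eta$ with $G\equiv H\bmod e$. Then $\eta_j\equiv\eta_j^0\bmod eM$, so $\eta_j/e_j\in M^*$. These elements generate a group containing $M$ with index $e$, which must be $M^*$. This proves the claim.

Let $u_j=x^{\eta_j}$ and $w_j=y^{\eta_j/e_j}$, and define
$$
R_1=R'[u_1,\ldots,u_n]_\loc,\qquad S_1=S'[w_1,\ldots,w_n]_\loc.
$$
By Lemma \ref{LemChart} these rings are regular, with regular parameters $u_j$ and $w_j$ and with residue fields $\kappa(R')$ and $\kappa(S')$. Each $u_j/w_j^{e_j}$ is a unit of $S'$, so $R_1\rightarrow S_1$ is monomial with a diagonal matrix. It is quasi-finite, so $S_1$ lies over $R_1$.

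The exponents of the monomials $w^a$ with $0\le a_j<e_j$ represent $M^*/M\cong\Gamma_{\nu^*}/\Gamma_\nu$. The condition on residue fields in Proposition \ref{PropDiag} holds by 2) of Theorem \ref{ThmToric}. So (\ref{formula}) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmDefect}]
If there is no defect, the models exist by Theorems \ref{ThmToric} and \ref{ThmRank1}. Conversely, suppose that $[g_1],\ldots,[g_m]$ generate $\gr_{\nu^*}(S_1)$ as a $\gr_\nu(R_1)$-algebra. Choose $\mathcal W$ as in Section \ref{SecToric}, and let $W$ be its $K$-span. Formula (\ref{min}) holds whether or not there is defect. For each nonzero $s\in K^*$ there is $w\in W$ with $\nu^*(s-w)>\nu^*(s)$.

Given $\tau>0$, call $s$ {\it good} if $\nu^*(s-w)\ge\nu^*(s)+\tau$ for some $w\in W$. Fix $\tau$ so small that the $g_j$ and all products of two elements of $\mathcal W$ are good. A multiple of a good element by an element of $K$ is good. Also,
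\begin{equation}\label{good}
\begin{array}{l}
\mbox{$s$ is good if it is a finite sum of good elements of value $\ge\nu^*(s)$}\\
\mbox{and an element of value $\ge\nu^*(s)+\tau$.}
\end{array}
\end{equation}
Suppose that $s,s'$ are good, with approximations $w,w'\in W$. Then $\nu^*(ss'-ww')\ge\nu^*(ss')+\tau$. By (\ref{min}), $ww'$ expands as a sum of good elements of value at least $\nu^*(ss')$. So products of good elements are good. In particular, every term $ag^\alpha$ with $a\in R_1$ and $\alpha\in\NN^m$ is good.

Let $0\ne s\in S_1$. We can increase its value by subtracting finitely many such terms of value $\nu^*(s)$, and then repeat this with the remainder. Since $S_1$ is Noetherian and the rank is one, only finitely many values of $S_1$ are less than $\nu^*(s)+\tau$. So $s$ is good by (\ref{good}).

As $K^*=KS_1$, every element of $K^*$ is good. By iteration, $W$ is dense in $K^*$. A finite dimensional vector space over a complete field is complete, so the completions satisfy $[\widehat{K^*}:\widehat K]\le ef$. In rank one, $K^h$ is separably closed in $\widehat K$ (Section 17 \cite{E}). Since $K^*/K$ is separable, $[K^{*h}:K^h]=[\widehat{K^*}:\widehat K]\le ef$, so there is no defect.
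\end{proof}

\section{Counterexamples in rank two}\label{SecExamples}

Suppose that $k$ is a countable field of characteristic zero. Let
$$
K=k(t,x,z)\subset K^*=k(s,y,z),\qquad t=s^2,\quad x=sy^2,
$$
and let $R=k[t,x,z]_{(t,x,z)}$ and $S=k[s,y,z]_{(s,y,z)}$. Let $\omega$ be the rank two valuation of $k(s)((y))$ given by the order in $y$, followed by the order in $s$ of the leading coefficient.

The set $\mathcal X=x\,k(t)[[x]]\subset k(s)[[y]]$ is a complete metric space for the $x$-adic topology. For $\zeta\in\mathcal X$, let $\phi_\zeta$ be the substitution $z=\zeta$, defined on the rational functions of $z$ over $k(s,y)$ with no pole at $\zeta$. If $\zeta$ is transcendental over $k(s,y)$, then $\nu^*=\omega\circ\phi_\zeta$ is a rank two valuation of $K^*$ with residue field $k$, which dominates $S$.

Call $\zeta$ {\it general} if it is transcendental over $k(s,y)$ and lies in none of the rings $k[[s]][[y/s^C]]$, $C\in\NN$. Each of these rings meets $\mathcal X$ in a closed nowhere dense set, and there are only countably many algebraic $\zeta$. So the $\zeta$ which are not general form a meager set.

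Consider the pairs $A\subset B$ of three dimensional regular local rings, essentially of finite type over $k$, with residue field $k$ and quotient fields $K$ and $K^*$, such that $A$ dominates $R$ and $B$ dominates $A$ and $S$. There are countably many such pairs. Fix one, and let $U$ be the set of $\zeta$ for which $\phi_\zeta$ is defined on $B$ and maps $B$ locally into $V_\omega$. Since $B$ is a localization of a finitely generated $k$-algebra, $U$ is open. For the same reason, $\phi_\zeta|_B$ modulo $y^j$ is a locally constant function of $\zeta\in U$, for each $j$.

For $\zeta\in U$, let $I_j(A)$ and $I_j(B)$ be the ideals of elements $g$ with $\ord_y\phi_\zeta(g)\ge j$. Let $P=I_1(A)$ and $P^*=I_1(B)$. Then $A/P=k[t]_{(t)}$ and $B/P^*=k[s]_{(s)}$. So $P=(a_1,a_2)$ and $P^*=(b_1,b_2)$, where
$$
\hat A=k[[t,a_1,a_2]],\qquad\hat B=k[[s,b_1,b_2]].
$$
The map $\phi_\zeta$ extends compatibly to $\hat A\rightarrow k((t))[[x]]$ and $\hat B\rightarrow k((s))[[y]]$. By flatness of $k[[t]]$ over $k[t]_{(t)}$, the ideal of elements of $\hat A$ of order at least $j$ is $I_j(A)\hat A$, and likewise for $B$.

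Let $M_j(A)$ be the image of $I_j(A)\hat A$ in the module $P\hat A/P^2\hat A\cong k[[t]]^2$ of linear parts. Define $M_j(B)$ in the same way. These modules have two properties.
\begin{enumerate}
\item[i)] $M_j(A)$ and $M_j(B)$ have rank one for $j\ge3$.
\item[ii)] $\bigcap_jM_j(A)$ is the image of $\ker(\phi_\zeta|\hat A)$, and likewise for $B$.
\end{enumerate}
For i), the coefficient of $x$ in $\phi_\zeta$ is a linear form on linear parts which vanishes on $M_j(A)$ and not on $x$. So the rank is at most one, and there is $\rho\in P$ such that $x,\rho$ are regular parameters of $A_P$. Subtracting a truncation of $\phi_\zeta(\rho)$ from $\rho$ and multiplying by a power of $t$ gives an element of $I_j(A)$ with nonzero linear part. The argument for $B$ uses $y$ in place of $x$. Property ii) follows from Chevalley's theorem (Theorem 13, page 270 \cite{ZS}): the ideals $I_j(A)\hat A$ decrease to the kernel, so for each $N$ they eventually lie in the sum of the kernel and $m_{\hat A}^N$.

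We will study the condition
\begin{equation}\tag{$C_j$}
\mbox{the image of $M_j(A)$ generates the $k[[s]]$-module $M_j(B)$.}
\end{equation}
For fixed $j$, the set of $\zeta\in U$ which satisfy $(C_j)$ is open and closed in $U$.

\begin{Lemma}\label{LemEx1}
Suppose that $\zeta\in U$ is general and that $\gr_{\nu^*}(B)$ is a finitely generated $\gr_\nu(A)$-algebra. Then $(C_j)$ holds for all large $j$.
\end{Lemma}

\begin{proof}
We first show that $\bigcap_jM_j(B)=0$. Otherwise, by ii), there is $g\in\hat B$ with $\phi_\zeta(g)=0$ and with nonzero linear part. Then $y,g$ are series in $b_1,b_2$ over $k[[s]]$ with independent linear parts. Let $d$ be the order in $s$ of the determinant of these linear parts. After substituting $b_i=s^db_i'$, the formal inverse function theorem shows that
$$
b_1,b_2\in k[[s]][[y/s^{2d},g/s^{2d}]].
$$
Applying $\phi_\zeta$ gives $\zeta=\phi_\zeta(z)\in k[[s]][[y/s^{2d}]]$, which is excluded. So by i), for each $j\ge3$ we have $M_J(B)\subset sM_j(B)$ for large $J$.

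Let $[g_1],\ldots,[g_m]$ generate $\gr_{\nu^*}(B)$ over $\gr_\nu(A)$, and let $j\ge3$ exceed the orders in $y$ of all $\phi_\zeta(g_l)$. Suppose that $h\in I_j(B)\setminus I_{j+1}(B)$. Some term $ag^\alpha$ with $a\in A$ has the same value as $h$. Hence $h-cag^\alpha\in I_{j+1}(B)$ for some $c\in k[s]_{(s)}$. If no factor $g_l$ of $g^\alpha$ is in $P^*$, then $a\in I_j(A)$. Otherwise $ag^\alpha\in(P^*)^2$, by the choice of $j$.

Thus $M_j(B)$ is generated by $M_{j+1}(B)$ and the image of $M_j(A)$. By iteration we can replace $M_{j+1}(B)$ with $M_J(B)$ for any $J>j$, and $(C_j)$ follows from Nakayama's lemma.
\end{proof}

\begin{Lemma}\label{LemEx2}
The set of $\zeta\in U$ such that $(C_j)$ fails for all large $j$ is dense in $U$.
\end{Lemma}

\begin{proof}
Let $\zeta_0\in U$, and choose $a_1,a_2,\rho$ as above for $\zeta_0$. Write $x=t^dx'$ with $x'\in A\setminus tA$. The prime element $s$ of $B$ divides $x=sy^2$ to an odd power and $t^d$ to an even power, so it divides $x'$. Hence the contraction $\mathfrak q$ of $s\hat B$ to $\hat A$ is a prime which properly contains $t\hat A$. So $\mathfrak q$ contains an irreducible element $p$ of $k[[a_1,a_2]]$.

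Let $N\ge2$, and let $\sigma\in k(t)[x]$ be the truncation of $\phi_{\zeta_0}(\rho)$ modulo $x^N$. Choose $D\ge1$ with $t^{D-1}\sigma\in A$, and set
$$
h=t^D(\rho-\sigma)-p^N.
$$
This is an element of $k[t]_{(t)}[[a_1,a_2]]$, a subring both of $\hat A$ and of the completion $k(t)[[x,\rho]]$ of $A_P$. By the formal implicit function theorem, the equation $h=0$ has a solution for $\rho$ in $x\,k(t)[[x]]$ which is congruent to $\sigma$ modulo $x^N$. Substituting it gives a homomorphism $\psi:A\rightarrow k(t)[[x]]$ congruent to $\phi_{\zeta_0}$ modulo $x^N$.

Let $\zeta=\psi(z)$, so that $\zeta\equiv\zeta_0\bmod x^N$. For large $N$, the series $\zeta$ is in $U$ and has the same primes $P,P^*$ as $\zeta_0$. Further, $\phi_\zeta=\psi$ on $A$, since both are defined on $A$ and they agree on $k[t,x,z]$. It remains to show that $(C_j)$ fails at $\zeta$ for all large $j$.

The kernel of $\phi_\zeta$ on $\hat A$ is a prime containing $h$. It is properly contained in $P\hat A$, since it does not contain $x$. So it has height one, and is generated by an irreducible factor $g$ of $h$. The linear part of $g$ is nonzero, since that of $h$ is. By i) and ii), it generates $M_j(A)$ for all large $j$.

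Modulo $t$, the element $g$ is a nonunit dividing $p^N$. So $g\in(t,p)\subset\mathfrak q$, and $g=sg'$ in $\hat B$. Since $\phi_\zeta(g')=0$, the image of $M_j(A)$ lies in $sM_j(B)\ne M_j(B)$ for all large $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmExamples}]
For each pair $A\subset B$ and each $J$, the set of $\zeta\in U$ which satisfy $(C_j)$ for all $j\ge J$ is closed in $U$. It is nowhere dense by Lemma \ref{LemEx2}. By Baire's theorem there is a general $\zeta$ outside of all of these countably many sets. Let $\nu^*=\omega\circ\phi_\zeta$. Any regular models $R_1\subset S_1$ with $S\subset S_1$ form one of our pairs, and $\zeta$ is in its set $U$. By Lemma \ref{LemEx1}, $\gr_{\nu^*}(S_1)$ is not a finitely generated $\gr_\nu(R_1)$-algebra. This proves 1).

For 2) we deform the classical inseparable example recalled in the introduction of \cite{C6}. Suppose now that $k$ has characteristic $p>0$, and let
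$$
K=k(t,x,y)\subset K^*=k(t,x,z),\qquad y=z^p-tz.
$$
This extension is separable of degree $p$. Embed $k(x,z)$ in $k((x))$ by sending $z$ to an element of $x\,k[[x]]$ which is transcendental over $k(x)$. Let $\nu^*$ be the composite of the $t$-adic valuation of $K^*$ with the resulting valuation of $k(x,z)$. Let $R=k[t,x,y]_{(t,x,y)}$ and $S=k[t,x,z]_{(t,x,z)}$.

The residue field of $\nu^*$ is $k$, and the values of $S$ are the $i\nu^*(t)+j\nu^*(x)$ with $i,j\in\NN$. So both graded rings are the polynomial ring over $k$ in $[t]$ and $[x]$, and $e=f=1$. The residue extension of the $t$-adic valuation is $k(x,z^p)\subset k(x,z)$, which is purely inseparable of degree $p$. Hence $\nu^*$ is the only extension of $\nu$ to $K^*$, and $[K^{*h}:K^h]=p>ef$.
\end{proof}

\end{document}
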